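\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ex}{\mathbb E}
\newcommand{\I}{\mathcal I}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Norm Inequalities in Operator Ideals for Entire Functions of Several Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Larotonda proved that a normalized entire function of order at most one with purely imaginary roots sends Hermitian operators to expansive operators. We extend this inequality, with the same constant, to functions of three commuting Hermitian operators, assuming his hypothesis only along real lines through the origin. The extension is false for five operators. For $n$ operators it holds for the $m$-th power of the function as soon as $m\ge 256n$, and linear growth in $n$ is necessary. As applications we obtain a Corach--Porta--Recht inequality in three variables, and we show that for a hyperbolic polynomial $h$ in $n$ variables, $h^{-\alpha}$ is completely monotone for $\alpha\ge 256n$ and, when $n=4$, in the sharp range $\alpha\ge1$. The previous general bound was $\alpha\ge4096n^2$.
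\end{abstract}

\section{Introduction}

Let $E$ be a complex Banach space. A bounded operator $A$ on $E$ is \emph{Hermitian} if $e^{isA}$ is an isometry for every real $s$. The standard example is $T\mapsto XT+TY$, with $X,Y$ self-adjoint, acting on an operator ideal with a unitarily invariant norm. For Hermitian $A$, the operator $1+iA$ does not decrease norms. Starting from an idea of Neeb \cite{neeb}, Larotonda \cite[Theorems 2.5 and 2.9]{lar} multiplied such factors along a Weierstrass product and obtained
\begin{equation}\label{main}
\|F(A)\xi\|\ge |F(0)|\,\|e^{b\cdot A}\xi\|,\qquad b=\re\frac{\nabla F(0)}{F(0)},\quad \xi\in E,
\end{equation}
for every entire function $F$ of one variable, of order at most one, with $F(0)\neq0$ and purely imaginary roots.

\medskip

On the Fourier side, (\ref{main}) corresponds to Schoenberg's theorem on reciprocals of Laguerre--P\'olya functions \cite{sch}. The passage from positive definite functions to norm inequalities goes back to \cite{bp,hk}, and many further inequalities for functions of a single Hermitian operator can be found in \cite{ks,kos}.

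\medskip

Here we let $A=(A_1,\dots,A_n)$ be a tuple of commuting Hermitian operators, and we let $F$ be an entire function on $\C^n$ such that $t\mapsto F(tx)$ satisfies Larotonda's hypothesis for each $x\in\R^n$. Such a function need not factor at all, and the outcome depends on $n$.
\begin{enumerate}
\item Inequality (\ref{main}) holds for $n\le3$. It holds for $n=4$ when $F(z)=h(a+iz)$, with $h$ a homogeneous polynomial hyperbolic with respect to $a$.
\item It fails for every $n\ge5$, even for matrices and for functions of this last form.
\item For every $n$ it holds for $F^m$ when $m\ge256n$, and it can fail when $m<(n-2)/2$.
\end{enumerate}
We do not decide the case of a general $F$ in four variables.

\medskip

The principal results are Theorems \ref{three}, \ref{first}, \ref{four} and \ref{linear}. Section \ref{secfirst} treats three variables. There we deform a Fourier integral onto a family of complex lines, which is chosen by solving an elliptic equation on the sphere so that every line contributes with the same sign. Section \ref{secapp} contains applications to operator ideals and to hyperbolic polynomials in four variables. Section \ref{secsecond} treats any number of variables and gives the counterexamples. Section \ref{secfinal} discusses the scope of the results.

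\medskip

The closest earlier work concerns negative powers of hyperbolic polynomials. Scott and Sokal \cite{ss} proved their complete monotonicity, for suitable exponents, in the case of determinants and quadratic forms. Their Gaussian integral method, combined with the Helton--Vinnikov theorem \cite{hv}, already gives the positivity needed for $n=2$. It does not reach $n=3$, since there are hyperbolic polynomials in four homogeneous variables no power of which is a definite determinant \cite{kum}. For arbitrary hyperbolic $h$ in $n$ variables, Wei \cite{wei} recently proved that $h^{-\alpha}$ is completely monotone for $\alpha\ge4096n^2$, which is the best general bound we know of. We lower it to $256n$, and to the optimal value $1$ for $n=4$. Wei's proof is a Gaussian approximation whose error is really of order $n^2/\alpha$. We use the same saddle point normalization, but replace the approximation by a maximum principle for moments. Wei also proves log-concavity of the representing density, which we do not claim in the larger range.

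\section{First main inequality}\label{secfirst}

We write $z\cdot w=\sum z_jw_j$ on $\C^n$, and $|z|$ for the Hermitian norm. A \emph{Hermitian tuple} is a tuple $A=(A_1,\dots,A_n)$ of commuting Hermitian operators on $E$, so that $e^{iu\cdot A}$ is an isometry for all $u\in\R^n$. For entire $F$, the operator $F(A)$ is defined by the Taylor series.

The Laguerre--P\'olya class consists of the locally uniform limits on $\C$ of real polynomials with only real roots. We call an entire function $F$ on $\C^n$ \emph{admissible} if $F(0)\ne0$ and
\begin{equation}\label{adm}
F(z)=F(0)\,e^{b\cdot z}f(iz),
\end{equation}
where $b\in\R^n$ and $t\mapsto f(tx)$ is in the Laguerre--P\'olya class for each $x\in\R^n$. Then $b$ is the vector in (\ref{main}).

\begin{rem}\label{hadamard}
Suppose that $F(0)\neq0$ and that, for each real $x$, the function $t\mapsto F(tx)$ has order less than two and purely imaginary roots. Write $\nabla F(0)/F(0)=b+ic$ with $b,c$ real, and define $f$ by (\ref{adm}). Hadamard's theorem gives $f(tx)=e^{tc\cdot x}\prod_k(1-t/t_k)e^{t/t_k}$ with $t_k$ real and $\sum t_k^{-2}<\infty$. So $F$ is admissible. This covers the functions of the introduction.
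\end{rem}

A real polynomial $p$ on $\R^n$ is a \emph{real zero polynomial} if $p(0)=1$ and $t\mapsto p(tx)$ has only real roots for each $x\in\R^n$.

\begin{lem}\label{transfer}
Let $A$ be a Hermitian $n$-tuple and $m\ge1$ an integer.
\begin{enumerate}
\item If $P$ is a polynomial without roots in $\R^n$, $P(0)=1$, and $1/P$ is positive definite on $\R^n$, then $P(A)$ has a contractive inverse.
\item Suppose that $y\mapsto p(iy)^{-m}$ is positive definite for every real zero polynomial $p$ on $\R^n$. Then for every admissible $F$, the operator $F(A)$ is invertible and
$$\|F(A)^m\xi\|\ge|F(0)|^m\|e^{mb\cdot A}\xi\|,\qquad \xi\in E.$$
\end{enumerate}
\end{lem}
\begin{proof}
By Bochner's theorem, $1/P(y)=\int e^{iu\cdot y}d\mu(u)$ for a probability measure $\mu$. Fourier inversion gives $\int P(-i\nabla)\varphi\,d\mu=\varphi(0)$ for Schwartz functions $\varphi$. By a cutoff, the same holds if $\varphi$ and each of its derivatives are bounded. Taking $\varphi(u)=\xi^*(e^{iu\cdot A}\xi)$ with $\xi^*\in E^*$, we see that the contraction $\int e^{iu\cdot A}d\mu(u)$, which commutes with $P(A)$, is its inverse.

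For the second part, expand the function $f$ of (\ref{adm}) in homogeneous polynomials $f_k$ and put
$$p_d=\sum_{k=0}^d\frac{d!}{(d-k)!\,d^k}\,f_k .$$
On each real line through the origin, $p_d$ is a Jensen polynomial of a Laguerre--P\'olya function, so it has only real roots \cite[Chapter VIII]{levin}. By the first part, $p_d(iA)^m$ has a contractive inverse. The coefficients above lie in $[0,1]$ and tend to $1$, so $p_d(iA)\to f(iA)$ in norm. Hence $f(iA)^m$ has a contractive inverse, and (\ref{adm}) gives the claim.
\end{proof}

\begin{rem}\label{rz}
We collect some classical facts. A real homogeneous polynomial $h$ is \emph{hyperbolic} with respect to $a$ if $h(a)>0$ and $t\mapsto h(ta+x)$ has only real roots for all real $x$. By G\aa rding's theorem \cite{gar}, the component $\Omega$ of $\{h\ne0\}$ containing $a$ is a convex cone, and $h$ is hyperbolic with respect to each point of $\Omega$.

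If $p$ is a real zero polynomial of degree $d$, then $h(t,x)=t^dp(x/t)$ is hyperbolic with respect to $(1,0)$. So the component $K$ of $\{p\ne0\}\subset\R^n$ containing $0$ is convex, and
\begin{equation}\label{factor}
p(x+tv)=p(x)\prod_{j=1}^d(1+t\lambda_j),\qquad \lambda_j=\lambda_j(x,v)\in\R,
\end{equation}
for $x\in K$ and $v\in\R^n$. In particular
\begin{equation}\label{modulus}
|p(x+iv)|^2\ge p(x)^2\Big(1+\sum_j\lambda_j^2\Big).
\end{equation}
Powers of $p$ on the tube $K+i\R^n$ are defined with the holomorphic logarithm that is real on $K$. The quadratic form $v\mapsto\sum\lambda_j^2$ is the Hessian of $-\log p$ at $x$. It is positive definite when $K$ is bounded.

Call $p$ \emph{regular} if $K$ is bounded and $x\cdot\nabla p(x)\ne0$ at each real root $x$. Every real zero polynomial is a locally uniform limit of regular ones. Indeed, multiplying by $1-\delta\, x\cdot x$ with $\delta>0$ small makes $K$ bounded. Boundedness means that the largest root of $h(\cdot,x)$ is positive for all unit vectors $x$, which is an open condition. By Nuij's theorem \cite{nuij}, $h$ is a limit of hyperbolic polynomials of the same degree for which $h(\cdot,x)$ has simple roots whenever $x\ne0$. For these, Euler's identity gives $x\cdot\nabla p(x)=-\partial_th(1,x)\ne0$ at each real root. Since positive definiteness passes to pointwise limits, it suffices to prove it for $p(iy)^{-\alpha}$ with $p$ regular.
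\end{rem}

For the next four lemmas, fix a regular $p$ on $\R^3$, together with $\alpha\ge1$, $\varepsilon>0$ and $u\in\R^3$, and let
$$\Phi(z)=e^{\varepsilon z\cdot z-u\cdot z}\,p(z)^{-\alpha},\qquad z\in K+i\R^3 .$$
We shall prove that $\int\Phi(iy)\,dy\ge0$. An oriented line is a pair $\ell=(\omega,a)$ with $\omega\in S^2$ and $a\perp\omega$; its points are $a+s\omega$. If $\ell$ meets $K$ and $P$ is a polynomial in one variable $\zeta$, put
$$\Lambda_\ell(P)=\int_\R P(c+it)\,\Phi\big(a+(c+it)\omega\big)\,dt,\qquad\text{where } a+c\omega\in K .$$
By Cauchy's theorem this does not depend on $c$. It is continuous in $\ell$, and real when $P$ is real. Reversing the orientation of $\ell$ replaces $P(\zeta)$ by $P(-\zeta)$.

\begin{lem}\label{interval}
If $\ell$ meets $K$, then $\Lambda_\ell(1)>0$, and
$$J_\ell=\{s\in\R:\ \Lambda_\ell((\zeta-s)^2)\le0\}$$
is a nonempty compact interval whose endpoints are continuous in $\ell$.
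\end{lem}
\begin{proof}
Let $x=a+c\omega\in K$. By (\ref{factor}),
\begin{equation}\label{char}
\frac{\Phi(x+it\omega)}{\Phi(x)}=e^{i\gamma t-\varepsilon t^2}\prod_j(1+it\lambda_j)^{-\alpha},\qquad\gamma=(2\varepsilon x-u)\cdot\omega .
\end{equation}
This is the characteristic function of an independent sum of a Gaussian variable and real multiples of gamma variables of shape $\alpha$. As $\alpha\ge1$, all these laws are log-concave. Convolution preserves log-concavity \cite{pre}, so the sum has a smooth, positive, log-concave density $g$. Fourier inversion gives
$$\Lambda_\ell((\zeta-c)^k)=2\pi\Phi(x)(-1)^kg^{(k)}(0).$$
Thus the quadratic polynomial $s\mapsto\Lambda_\ell((\zeta-s)^2)$ has positive leading coefficient, and its discriminant is a positive multiple of $g'(0)^2-g(0)g''(0)\ge0$.
\end{proof}

For $\ell$ meeting $K$, let $a+c(\ell)\omega$ be the point of $\ell\cap K$ where $p$ is largest, and let $\tau(\ell)$ be this largest value. Since $-\log p$ has positive definite Hessian, $c(\ell)$ is well defined and continuous.

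\begin{lem}\label{boundary}
There is $\tau_0\in(0,1)$ such that $c(\ell)\in J_\ell$ whenever $\tau(\ell)\le\tau_0$.
\end{lem}
\begin{proof}
Otherwise there are $x_k\in K$ and $\omega_k\in S^2$ with $p(x_k)\to0$, $\omega_k\cdot\nabla p(x_k)=0$ and
\begin{equation}\label{bad}
\int_\R t^2\,\Phi(x_k+it\omega_k)\,dt<0 .
\end{equation}
We may assume that $x_k\to x\in\partial K$ and $\omega_k\to\omega$. The polynomial $q(s)=p(x+s\omega)$ satisfies $q(0)=q'(0)=0$.

We claim that $q''(0)\ne0$. Suppose not, and let $q_\delta(s)=p((1-\delta)x+s\omega)$ for small $\delta>0$. By regularity $q_\delta(0)$ is of exact order $\delta$, while $q_\delta'(0)$ and $q_\delta''(0)$ are $O(\delta)$. So in the factorization (\ref{factor}) of $q_\delta$, the sum $\sum\lambda_j^2=-(\log q_\delta)''(0)$ stays bounded, and letting $\delta\to0$ gives $q\equiv0$. But the real zero set of $p$ is a smooth surface in which $\partial K$ is open and closed. Hence $\partial K$ contains the line $x+\R\omega$, which is impossible as $K$ is bounded.

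By Hurwitz's theorem, exactly two of the numbers $\lambda_j(x_k,\omega_k)$ tend to infinity in modulus, and the others stay bounded. The sum of all of them is zero. So the two large ones have a bounded sum $\sigma_k$, and their product is $-1/\rho_k$ with $\rho_k\to0^+$. By (\ref{char}), the integrand in (\ref{bad}) is a positive constant times
$$t^2\,(t^2+\rho_k+i\sigma_k\rho_kt)^{-\alpha}\,W_k(t),$$
where $W_k$ has the form of the right side of (\ref{char}) with bounded parameters. Along a subsequence, $W_k$ converges to a function $W$ of the same form.

The argument of the displayed expression is $O(|t|)$ uniformly in $k$, so its real part is nonnegative on a fixed interval $|t|\le t_0$. Outside this interval its modulus is at most $t_0^{2-2\alpha}e^{-\varepsilon t^2}$. Fatou's lemma inside and dominated convergence outside give
$$\int_\R|t|^{2-2\alpha}\re W(t)\,dt\le0 .$$
On the other hand $\int e^{-st^2}W(t)\,dt>0$ for each $s\ge0$, because the integrand is the characteristic function of a smooth positive density. The case $s=0$ is a contradiction if $\alpha=1$. If $\alpha>1$, we get a contradiction from
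$$|t|^{2-2\alpha}=\frac1{\Gamma(\alpha-1)}\int_0^\infty s^{\alpha-2}e^{-st^2}ds;$$
the integrals may be exchanged since $\re W\ge0$ near $0$.
\end{proof}

We now mark a point on every line. The set $K_0=\{x\in K:p(x)\ge\tau_0\}$ is a compact convex body with smooth boundary of positive curvature. Let $D$ be the distance to $K_0$. It is convex. Outside $K_0$ it is smooth, $|\nabla D|=1$, and its Hessian is positive definite on $(\nabla D)^\perp$. Define $\kappa(\ell)\in\R$ as follows.
\begin{itemize}
\item If $\ell$ meets $K_0$, then $\kappa(\ell)$ is the point of $J_\ell$ nearest to $c(\ell)$.
\item If $\ell$ misses the interior of $K_0$, then $\kappa(\ell)$ is the unique minimizer of $s\mapsto D(a+s\omega)$.
\end{itemize}
On lines tangent to $K_0$ both rules give $c(\ell)$, by Lemma \ref{boundary}. Hence $\kappa$ is continuous, and clearly $\kappa(-\omega,a)=-\kappa(\omega,a)$. It is bounded: the lines meeting $K_0$ form a compact set, and for the other lines $\kappa(\ell)=\omega\cdot x$, where $x$ is the point of $K_0$ nearest to $\ell$. By the implicit function theorem, $\kappa$ is smooth on the open set of lines that miss $K_0$.

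For a function $H$ on $S^2$, we write $\nabla H$, $\nabla^2H$ and $\Delta H$ for the spherical gradient, Hessian and Laplacian, and we regard $\nabla H(\omega)$ as a vector of $\omega^\perp\subset\R^3$.

\begin{lem}\label{pde}
There is $H$ in the Sobolev space $W^{2,4}(S^2)\subset C^1(S^2)$ such that all the lines $\ell_\omega=(\omega,\nabla H(\omega))$ meet $K_0$, and
\begin{equation}\label{eqH}
\Delta H(\omega)+2\kappa(\ell_\omega)=0\quad\text{a.e.}
\end{equation}
\end{lem}
\begin{proof}
If $H\in C^1(S^2)$ is odd, then $\nabla H$ is even, so $\omega\mapsto\kappa(\omega,\nabla H(\omega))$ is odd and has mean zero. Let $\mathcal TH$ be the odd solution of $\Delta(\mathcal TH)=-2\kappa(\omega,\nabla H)$. Since $\kappa$ is bounded and continuous, the $L^4$ estimate for the Laplacian shows that $\mathcal T$ is a continuous map of the space of odd $C^1$ functions into itself, with image bounded in $W^{2,4}$. This image is relatively compact in $C^1$. Schauder's fixed point theorem gives a solution of (\ref{eqH}).

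Let $w(\omega)$ be the distance from $\ell_\omega$ to $K_0$, and suppose that the open set $O=\{w>0\}$ is not empty. On $O$, the function $H$ is smooth by elliptic regularity. Put $k(\omega)=\kappa(\ell_\omega)$ and $X=\nabla H+k\,\omega$. By the definition of $\kappa$,
$$w=D(X)\quad\text{and}\quad\nabla D(X)\cdot\omega=0\qquad\text{on }O.$$
Applying $\Delta$ to each of the three components, we have
$$\Delta(\nabla H)=\nabla\Delta H-2(\Delta H)\,\omega,\qquad\Delta(k\,\omega)=2\nabla k+(\Delta k-2k)\,\omega .$$
The first identity is Bochner's formula for $\nabla H\cdot\nabla l$, where $l$ is a coordinate function and $\nabla^2l=-l\,\mathrm{Id}$. The second is the product rule. By (\ref{eqH}) the tangential terms cancel in the sum, so $\Delta X$ is a multiple of $\omega$. For an orthonormal tangent frame $e_1,e_2$ we obtain
$$\Delta w=\sum_{j=1}^2(\operatorname{Hess}D)_X\big(dX(e_j),dX(e_j)\big)+\nabla D(X)\cdot\Delta X\ge0\qquad\text{on }O.$$
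The set where $w$ attains its maximum over $S^2$ is closed and contained in $O$. By the strong maximum principle it is also open, so $O=S^2$. But then $\nabla D(X)$ is a continuous unit tangent field on $S^2$, which is impossible. Hence $w\equiv0$.
\end{proof}

The next identity is a form of the freedom to choose the cycle in Radon's inversion formula, as in \cite{ggs}. Choosing the cycle by an elliptic equation in order to fix a sign is modelled on the positivity of symplectic area on pseudoholomorphic spheres \cite{gro}. No result of those papers is used.

\begin{lem}\label{stokes}
Let $X\in W^{1,4}(S^2;\R^3)$ take its values in $K$. Let $S_X(\omega)$ be the endomorphism of $\omega^\perp$ given by $dX$ followed by the orthogonal projection onto $\omega^\perp$. Then
$$\int_{S^2}\int_\R\det(S_X+it)\,\Phi(X+it\omega)\,dt\,d\omega=-2\int_{\R^3}\Phi(iy)\,dy .$$
\end{lem}
\begin{proof}
Convergence in $W^{1,4}$ implies uniform convergence, so by approximation we may assume that $X$ is smooth. For $s\in[0,1]$, the map $Z_s(\omega,t)=sX(\omega)+it\omega$ takes values in $K+i\R^3$. It pulls the closed form $\Phi\,dz_1\wedge dz_2\wedge dz_3$ back to
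$$i\det(sS_X+it)\,\Phi(Z_s)\,d\omega\wedge dt .$$
Apply Stokes' theorem on $[0,1]\times S^2\times[-r,r]$. By (\ref{modulus}), the faces $t=\pm r$ contribute $O(r^2e^{-\varepsilon r^2})$. So the integrals over $S^2\times\R$ for $s=1$ and $s=0$ agree. For $s=0$ the determinant is $-t^2$, and polar coordinates give the result.
\end{proof}

\begin{thm}\label{three}
If $p$ is a real zero polynomial in at most three variables and $\alpha\ge1$, then $y\mapsto p(iy)^{-\alpha}$ is positive definite.
\end{thm}
\begin{proof}
Adding variables and using Remark \ref{rz}, we may assume that $p$ is regular on $\R^3$. Take $H$ from Lemma \ref{pde}. Approximating $c(\ell_\omega)$ uniformly, choose a smooth function $c_0$ such that $X=\nabla H+c_0\,\omega$ takes values in $K$. Then $S_X=\nabla^2H+c_0$, and Lemma \ref{stokes} reads
$$-2\int_{\R^3}\Phi(iy)\,dy=\int_{S^2}\Lambda_{\ell_\omega}\big(\det(\nabla^2H+\zeta)\big)\,d\omega .$$
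Let $k=\kappa(\ell_\omega)$. By (\ref{eqH}), $S=\nabla^2H+k$ is almost everywhere a real symmetric $2\times2$ matrix of trace zero. Therefore $\det S\le0$ and
$$\det(\nabla^2H+\zeta)=(\zeta-k)^2+\det S .$$
Since $\ell_\omega$ meets $K_0$, we have $k\in J_{\ell_\omega}$. By Lemma \ref{interval}, $\Lambda_{\ell_\omega}$ is nonpositive on both terms. Thus $\int\Phi(iy)\,dy\ge0$.

As $u$ was arbitrary, $e^{-\varepsilon|y|^2}p(iy)^{-\alpha}$ has a nonnegative Fourier transform, so it is positive definite. Let $\varepsilon\to0$.
\end{proof}

\begin{thm}\label{first}
Let $n\le3$, let $A$ be a Hermitian $n$-tuple on a complex Banach space $E$, and let $F$ be admissible on $\C^n$, with $b=\re(\nabla F(0)/F(0))$. Then $F(A)$ is invertible and
$$\|F(A)\xi\|\ge|F(0)|\,\|e^{b\cdot A}\xi\|,\qquad\xi\in E.$$
\end{thm}
\begin{proof}
Combine Theorem \ref{three} and Lemma \ref{transfer} with $\alpha=m=1$.
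\end{proof}

Replacing $\xi$ by $G(A)\xi$ allows an arbitrary entire factor $G$ on both sides. With $n=1$ and $G(z)=z^j$ we recover the inequality of \cite[Theorem 2.5]{lar}.

\medskip

Let $M$ be a unital $C^*$-algebra. As in \cite{lar}, let $\I$ be the completion of an ideal of $M$ in a norm satisfying $\|XTY\|_\I\le\|X\|\,\|T\|_\I\|Y\|$. This includes the Schatten classes and the $L^p$-spaces of a semi-finite von Neumann algebra. Let $L_X$ and $R_Y$ denote left and right multiplication on $\I$.

\begin{cor}\label{ideal}
Let $X=(X_1,X_2,X_3)$ and $Y=(Y_1,Y_2,Y_3)$ each be a commuting triple of self-adjoint elements of $M$, and let $A_j=L_{X_j}+R_{Y_j}$. If $F$ is admissible on $\C^3$, then $F(A)$ is invertible on $\I$ and
$$\|F(A)T\|_\I\ge|F(0)|\,\|e^{b\cdot X}\,T\,e^{b\cdot Y}\|_\I,\qquad T\in\I.$$
\end{cor}
\begin{proof}
The $A_j$ commute, and $e^{z\cdot A}T=e^{z\cdot X}Te^{z\cdot Y}$. So $A$ is a Hermitian tuple.
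\end{proof}

\section{Applications}\label{secapp}

\subsection{The CPR inequality in three variables}

\begin{thm}
Let $A$ be as in Corollary \ref{ideal}. Let $\nu$ be a real measure on the closed unit ball of $\R^3$, with total variation at most $1$ and total mass $\nu_0$. Then for $T\in\I$,
$$\Big\|\cosh\sqrt{A_1^2+A_2^2+A_3^2}\;T+\int\cosh(v\cdot A)\,T\,d\nu(v)\Big\|_\I\ge(1+\nu_0)\|T\|_\I,$$
where $\cosh\sqrt w=\sum w^k/(2k)!$.
\end{thm}
\begin{proof}
By continuity we may assume that $\|\nu\|<1$. Let $F(z)=\cosh\sqrt{z\cdot z}+\int\cosh(v\cdot z)\,d\nu(v)$. For a unit vector $x$ we have $F(itx)=\cos t+g(t)$, where $g$ is real on $\R$ and $|g(t)|\le\|\nu\|\cosh(\im t)$. By Rouch\'e's theorem, this function has $2k$ roots in every sufficiently tall rectangle $|\re t|<k\pi$, $|\im t|<r$. Its signs at the multiples of $\pi$ alternate, so all these roots are real. By Remark \ref{hadamard}, $F$ is admissible, and $b=0$ because $F$ is even.
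\end{proof}

Take $A_2=A_3=0$, $S=e^{X_1}$, $R=e^{-Y_1}$ and $\nu=\frac r2\delta_0$ with $|r|\le2$. We obtain
$$\|STR^{-1}+S^{-1}TR+rT\|_\I\ge(2+r)\|T\|_\I,$$
which is Zhan's form \cite{zhan} of the Corach--Porta--Recht inequality \cite{cpr}.

\begin{exmp}
Let $W$ be any real quartic form with $0\le W(x)\le|x|^4$ on $\R^3$. The polynomial $1-2t^2+wt^4$ has only real roots for $0\le w\le1$. Hence
$$\|T+2(A_1^2+A_2^2+A_3^2)T+W(A)T\|_\I\ge\|T\|_\I .$$
\end{exmp}

\subsection{Hyperbolic polynomials in four variables}

A smooth function $\phi$ on an open convex cone $\Omega$ is \emph{completely monotone} if $(-1)^k\partial_{v_1}\cdots\partial_{v_k}\phi\ge0$ for all $k\ge0$ and $v_1,\dots,v_k\in\Omega$.

\begin{rem}\label{cm}
Let $h$ be hyperbolic of degree $d$ with cone $\Omega$, and let $a\in\Omega$. Then $p(x)=h(a+x)/h(a)$ is a real zero polynomial. Write $p(tv)=\prod_{j=1}^d(1+t\lambda_j(v))$, and let $G_1,\dots,G_d$ be independent standard gamma variables of shape $\alpha$.

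Suppose that $p(iy)^{-\alpha}$ is positive definite, say $p(iy)^{-\alpha}=\Ex\, e^{-iU\cdot y}$ for a random vector $U$. This function is smooth, so $U$ has moments of all orders. Also $U\cdot v$ has the law of $\sum\lambda_j(v)G_j$. For $v\in\Omega$ the $\lambda_j(v)$ are nonnegative, so $U\cdot v\ge0$ almost surely. Thus, for $v_1,\dots,v_k\in\Omega$,
$$(-1)^k\partial_{v_1}\cdots\partial_{v_k}h^{-\alpha}(a)=h(a)^{-\alpha}\,\Ex\prod_j(U\cdot v_j)\ge0 .$$
So positive definiteness for every $a\in\Omega$ implies that $h^{-\alpha}$ is completely monotone.
\end{rem}

\begin{thm}\label{four}
Let $h$ be a hyperbolic polynomial in four variables with cone $\Omega$, and let $a\in\Omega$.
\begin{enumerate}
\item For every $\alpha\ge1$, the function $y\mapsto h(a+iy)^{-\alpha}$ is positive definite on $\R^4$, and $h^{-\alpha}$ is completely monotone on $\Omega$.
\item For every Hermitian $4$-tuple $A$ and $\xi\in E$, we have $\|h(a+iA)\xi\|\ge h(a)\|\xi\|$.
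\end{enumerate}
\end{thm}
\begin{proof}
By Remark \ref{cm} and Lemma \ref{transfer}, only positive definiteness needs proof. We may assume that $h(a)=1$ and, by continuity, that $\alpha>1$. Write the vectors of $\R^4$ as $y_0a+y$, with $y$ in a complement $\R^3$ of $a$.

The variable $G=\sum G_j$ has a gamma law of shape $d\alpha$ and is independent of the ratios $D_j=G_j/G$. Hence
\begin{equation}\label{dir}
h(a+iy_0a+iy)^{-\alpha}=\Ex\big[e^{-iy_0G}B(Gy)\big],\qquad B(y)=\Ex\,e^{-i\sum D_j\lambda_j(y)} .
\end{equation}
(This Dirichlet average also appears in \cite[Theorem 1.2]{wei}.) The function $B$ is continuous and bounded, and it suffices to show that it is positive definite on $\R^3$.

Let $d\ge3$. By Theorem \ref{three}, the restriction of (\ref{dir}) to each hyperplane $y_0=w\cdot y$ is positive definite. Average over a Gaussian vector $w$ with mean $v$ and covariance $2\varepsilon\,\mathrm{Id}$. We find that
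$$\Psi(y)=\Ex\,B_{v,\varepsilon}(Gy),\qquad\text{where } B_{v,\varepsilon}(y)=e^{-iv\cdot y-\varepsilon|y|^2}B(y),$$
is positive definite. Since $d\alpha>3$, we have $\Ex\, G^{-3}<\infty$. So $\Psi$ is integrable and
$$0\le\int_{\R^3}\Psi=\Ex\, G^{-3}\int_{\R^3}B_{v,\varepsilon}.$$
This holds for all $v$ and $\varepsilon$, so $B$ is positive definite.

If $d=2$, the roots are $l(y)\pm|Cy|$, with $l$ linear and $C$ a real $3\times3$ matrix. The density of $D_1-D_2$ is proportional to $(1-s^2)^{\alpha-1}$. This is the law of one coordinate of a random vector $V$ in the unit ball of $\R^3$ with density proportional to $(1-|v|^2)^{\alpha-2}$. So $B(y)=e^{-il(y)}\,\Ex\, e^{-iV\cdot Cy}$ is positive definite. The case $d\le1$ is trivial.
\end{proof}

For the second elementary symmetric polynomial in four variables, the first assertion is the solution of the Lewy--Askey problem given in \cite{ss}. Theorem \ref{four} extends it to every hyperbolic polynomial in four variables, including the specialized V\'amos quartic of \cite{kum}. By Proposition \ref{sharp} below, the first assertion is false for each $\alpha\in(0,1)$, and both assertions are false in five variables.

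\section{Second main inequality}\label{secsecond}

In this section $n$ is arbitrary, and $\nabla$ and $\Delta=\sum\partial_j^2$ act on holomorphic functions on $\C^n$. For a homogeneous polynomial $g$, let $\|g\|=\sup\{|g(z)|:z\in\C^n,\ |z|\le1\}$. This norm is submultiplicative. The first estimate below is Kellogg's classical inequality.

\begin{lem}\label{poly}
If $g$ is homogeneous of degree $k\ge1$ and $\|g\|\le1$, then $|\nabla g(z)|\le k|z|^{k-1}$ and $\|\Delta g\|\le k(en+2k)$.
\end{lem}
\begin{proof}
Let $z,v$ be unit vectors. After multiplying $v$ by a phase, $z\cos\theta+v\sin\theta$ is a unit vector for all real $\theta$. Bernstein's inequality for trigonometric polynomials gives $|\partial_vg(z)|\le k$. This is the first estimate, and iterating it gives $|\partial_v^2g(z)|\le k^2$.

If $v$ is real and orthogonal to $\re z$ and $\im z$, then $|g(z+\zeta v)|\le(1+|\zeta|^2)^{k/2}$. Cauchy's estimate on the circle $|\zeta|^2=2/k$ gives $|\partial_v^2g(z)|\le ek$. Now compute $\Delta g(z)$ in a real orthonormal basis in which all but at most two vectors are of this kind.
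\end{proof}

\begin{thm}\label{linear}
Let $n\ge1$.
\begin{enumerate}
\item If $p$ is a real zero polynomial on $\R^n$ and $\alpha\ge256n$, then $y\mapsto p(iy)^{-\alpha}$ is positive definite.
\item If $F$ is admissible on $\C^n$, $A$ is a Hermitian $n$-tuple and $m\ge256n$ is an integer, then
$$\|F(A)^m\xi\|\ge|F(0)|^m\,\|e^{mb\cdot A}\xi\|,\qquad\xi\in E.$$
\end{enumerate}
\end{thm}
\begin{proof}
The second assertion follows from the first and Lemma \ref{transfer}. For the first, we may assume that $K$ is bounded. We must show that
$$I=\int_{\R^n}e^{-iu\cdot y}p(iy)^{-\alpha}dy\ge0\qquad\text{for all }u\in\R^n.$$

\emph{Normalization.} We begin as in \cite[Section 3]{wei}. The function $e^{-u\cdot x}p(x)^{-\alpha}$ attains its minimum over $K$ at some point $a$. By (\ref{modulus}) and $\alpha>n$, we can move the contour from $i\R^n$ to $a+i\R^n$. After a real linear change of variables, $I$ is a positive multiple of $\int e^{\alpha\psi(iy)}dy$, where
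$$\psi(z)=\nabla q(0)\cdot z-\log q(z)$$
and $q$ is a real zero polynomial such that the Hessian of $-\log q$ at $0$ is the identity. Expand in homogeneous terms:
$$\psi(z)=\tfrac12\,z\cdot z+\theta(z),\qquad\theta=\sum_{k\ge3}\psi_k .$$

The Helton--Vinnikov theorem \cite{hv,lpr} states that every real zero polynomial in two variables $s,t$ equals $\det(1+sB+tC)$ for some real symmetric matrices $B,C$. Given $z=x+iy$, apply it to $q(sx+ty)$. Then $\psi_k(z)=(-1)^k\tr(B+iC)^k/k$, and the squared Hilbert--Schmidt norm of $B+iC$ is $\tr B^2+\tr C^2=|z|^2$. Hence
\begin{equation}\label{psik}
\|\psi_k\|\le1/k,\qquad k\ge3.
\end{equation}

Put
$$\rho=\tfrac14,\qquad\beta=\alpha\rho^2\ge16n,\qquad\eta=e^{-\beta/4}.$$
Let $\mathbb B$ be the ball $|y|\le\rho$ in $\R^n$, and normalize $dy$ so that $\mathbb B$ has volume $1$. For $s\in[0,1]$ let $\psi^s=\frac12z\cdot z+s\theta$. This is a convex combination of $\frac12z\cdot z$ and $\psi$, so (\ref{modulus}) gives
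\begin{equation}\label{env}
|e^{\alpha\psi^s(iy)}|\le(1+|y|^2)^{-\alpha/2}=(1+\sigma/16)^{-8\beta},\qquad\sigma=|y|^2/\rho^2 .
\end{equation}
On $\mathbb B$ the right side is at most $e^{-0.48\beta\sigma}$, by concavity of the logarithm and $8\log(17/16)>0.48$. For fixed $s$, define
$$\langle g\rangle_s=\int_{\mathbb B}g(iy)\,e^{\alpha\psi^s(iy)}dy,\qquad N_k=\rho^{-k}\sup_g|\langle g\rangle_s|,\qquad N=\sup_{k\ge0}N_k,$$
where the first supremum is over homogeneous $g$ of degree $k$ with $\|g\|\le1$. Note that $N\le1$. We shall prove that $N=N_0>\eta$.

\medskip

\emph{Lower bound for $N$.} Expand $e^{-\alpha s\theta}=\sum g_k$ in homogeneous terms. By (\ref{psik}),
$$\sum_k\|g_k\|\rho^k\le\exp\Big(\frac{\alpha\rho^3}{3(1-\rho)}\Big)=e^{\beta/9}.$$
Therefore
$$Ne^{\beta/9}\ge\langle e^{-\alpha s\theta}\rangle_s=\int_{\mathbb B}e^{-\alpha|y|^2/2}dy\ge4^{-n}e^{-\beta/32},$$
where the last step keeps only the ball of radius $\rho/4$. Since $n\le\beta/16$ and $\frac19+\frac1{32}+\frac{\log4}{16}<0.23$, we get $N>\eta$.

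\medskip

\emph{High degrees.} If $k\ge\beta/5$, then
$$N_k\le\max_{0\le\sigma\le1}\big(\sigma^{1/10}e^{-0.48\sigma}\big)^\beta=(4.8\,e)^{-\beta/10}\le\eta .$$

\emph{Low degrees.} Let $1\le k<\beta/5$, and let $g$ be homogeneous of degree $k$ with $\|g\|\le1$. We integrate by parts, as in the Schwinger--Dyson equations. By Euler's identity,
$$\operatorname{div}\big(e^{\alpha\psi^s}\nabla g\big)=\Big(\alpha k\,g+\Delta g+\alpha s\sum_{j\ge3}\nabla\psi_j\cdot\nabla g\Big)e^{\alpha\psi^s}.$$
Evaluate at $iy$ and integrate over $\mathbb B$, whose boundary has area $n/\rho$. By the divergence theorem and Lemma \ref{poly}, the integral of the left side has modulus at most $nk\rho^{k-2}e^{-0.48\beta}$. By the same lemma and (\ref{psik}), $\nabla\psi_j\cdot\nabla g$ has degree $j+k-2$ and norm at most $k$. Dividing by $\alpha k\rho^k$, we obtain
$$N_k\le\frac{en+2k}{\beta}\,N+\sum_{j\ge3}\rho^{j-2}N+\frac n\beta\,\eta\le\Big(\frac e{16}+\frac25+\frac13+\frac1{16}\Big)N\le0.97\,N .$$

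\emph{Conclusion.} We have shown that $\sup_{k\ge1}N_k\le\max(\eta,0.97N)<N$. Hence $|\langle1\rangle_s|=N_0=N>\eta$ for every $s\in[0,1]$. The number $\langle1\rangle_s$ is real, by the symmetry $y\mapsto-y$. It is continuous in $s$ and positive at $s=0$. So $\langle1\rangle_1>\eta$.

It remains to bound the integral outside $\mathbb B$. The weighted arithmetic-geometric mean inequality gives $1+r^2/16\ge\frac{17}{16}r^{2/17}$. By (\ref{env}) and $16\beta/17>15n$,
$$\int_{|y|>\rho}|e^{\alpha\psi(iy)}|\,dy\le e^{-0.48\beta}\,n\int_1^\infty r^{n-1-15n}\,dr<\eta .$$
Thus $I>0$.
\end{proof}

\begin{cor}
If $h$ is a hyperbolic polynomial in $n$ variables and $\alpha\ge256n$, then $h^{-\alpha}$ is completely monotone on its hyperbolicity cone.
\end{cor}
\begin{proof}
Combine Theorem \ref{linear} with Remark \ref{cm}.
\end{proof}

\subsection{Sharpness}

The first assertion below is the classical restriction on positive Riesz distributions of the Lorentz cone (see \cite[Theorem 1.9]{ss}). The second follows from it by a standard Schur multiplier argument. We include both short proofs.

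\begin{prop}\label{sharp}
Let $h(x)=x_1^2-x_2^2-\dots-x_n^2$ and $a=(1,0,\dots,0)$. The function $F(z)=h(a+iz)$ is admissible, with $F(0)=1$ and $b=0$.
\begin{enumerate}
\item If $0<\alpha<(n-2)/2$, then $F^{-\alpha}$ is not positive definite on $\R^n$, and $h^{-\alpha}$ is not completely monotone.
\item If $1\le m<(n-2)/2$, there are real diagonal matrices $X_1,\dots,X_n$ and a matrix $T$ such that $\|F(A)^mT\|<\|T\|$ in the operator norm, where $A_j=L_{X_j}-R_{X_j}$.
\end{enumerate}
In particular, (\ref{main}) fails for every $n\ge5$.
\end{prop}
\begin{proof}
A direct computation gives
$$(\partial_1^2-\partial_2^2-\dots-\partial_n^2)\,h^{-\alpha}(a)=2\alpha(2\alpha+2-n)<0 .$$
If $F^{-\alpha}$ were positive definite, the left side would be $\Ex\,h(U)$, with $U$ as in Remark \ref{cm}. But $U$ lies almost surely in the dual of the Lorentz cone, where $h\ge0$. This is a contradiction. A completely monotone function is the Laplace transform of a positive measure on the dual cone \cite[Theorem 2.2]{ss}, so complete monotonicity of $h^{-\alpha}$ leads to the same contradiction.

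For the second assertion, take points $y^1,\dots,y^r\in\R^n$ such that the matrix $Q=[F(y^k-y^l)^{-m}]_{k,l}$ is not positive semidefinite. Let $X_j=\operatorname{diag}(y^1_j,\dots,y^r_j)$. Then $F(A)^{-m}$ is Schur multiplication by $Q$, which is a unital map. It sends the matrix of ones to $Q$, so it is not a positive map. Since unital contractions of a $C^*$-algebra are positive, it is not a contraction.
\end{proof}

\section{Further generalizations}\label{secfinal}

\begin{enumerate}
\item For polynomial $F$ the operators need not be bounded. Let $iA_1,\dots,iA_n$ generate a strongly continuous representation of $\R^n$ by isometries of $E$. The proof of the first part of Lemma \ref{transfer} gives $\|P(A)\xi\|\ge\|\xi\|$ for every smooth vector $\xi$. Thus $\|p(iA)^m\xi\|\ge\|\xi\|$ for every real zero polynomial $p$, provided that $n\le3$ or $m\ge256n$.

\item The comparison theorem \cite[Theorem 4.1]{lar} has no analogous extension, even to two variables. Let $F=1+z_1^2/4+z_2^2/9$ and $G=1+z_1^2+z_2^2$. On each real line through the origin, the roots of $F$ lie farther out than those of $G$, as that theorem requires. If $F(A)G(A)^{-1}$ were always a contraction, the argument of Proposition \ref{sharp} would make $F/G$ the Fourier transform of a probability measure $\mu$. Taking the mean value along $\R x$ gives $\mu(x^\perp)=x_1^2/4+x_2^2/9$ for each unit vector $x$. This is impossible, since $\mu(x^\perp)=\mu(\{0\})$ for all but countably many $x$.

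\item Two questions remain open: whether (\ref{main}) holds for every admissible function of four variables, and whether the exponent $256n$ can be lowered to $(n-2)/2$ for $n\ge3$. By Proposition \ref{sharp}, it cannot be lowered further than that.
\end{enumerate}

\end{document}
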